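\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Mal'cev--Platonov theorem for skew rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\maketitle

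\begin{abstract}
Finitely generated linear groups are residually finite. In characteristic zero they are also virtually residually $p$ for almost all primes $p$, and hence virtually torsion free. We prove these statements for matrix groups over the skew field of fractions of an arbitrary skew polynomial ring $K[t;\s,\de]$ over a commutative field. It follows that the mapping torus of an injective endomorphism of a finitely generated linear group in characteristic zero is virtually residually $p$ for almost all $p$. The analogous question for several commuting variables is equivalent to the existence of common periodic points. We show that such points exist for finitely generated nilpotent groups of birational maps of varieties of dimension at most three over finite fields.
\end{abstract}

\section*{Introduction}

The following theorem, due to Mal'cev, Platonov and Selberg, is one of the basic facts about linear groups (see \cite[Chapter 4]{We73}). A group is called residually $p$ if its homomorphisms to finite $p$-groups separate its elements.

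\begin{theo}\label{classical}
Let $K$ be a commutative field and $G$ a finitely generated subgroup of $\Gl_n(K)$. Then $G$ is residually finite. If $K$ has characteristic zero, then $G$ is virtually residually $p$ for all but finitely many primes $p$, and $G$ is virtually torsion free.
\end{theo}

Over a general skew field this is false. For instance, Thompson's group $F$ is finitely generated and not residually finite, yet it is orderable and so lies in the multiplicative group of a skew field. The problem is therefore to determine which skew fields satisfy Theorem \ref{classical}. Answering a question of Farkas, Lichtman \cite{Li82} proved that periodic matrix groups over the skew field of fractions of a polycyclic group algebra are locally finite. He went on to study matrix groups over these skew fields and over those of enveloping algebras in \cite{Li84}. This line of work led to the following result \cite{We84}.

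\begin{theo}[Lichtman, Wehrfritz]\label{polycyclic}
Let $D$ be a skew field generated by a central subfield and a polycyclic-by-finite subgroup of $D^\times$. Then the conclusions of Theorem \ref{classical} hold for finitely generated subgroups of $\Gl_n(D)$.
\end{theo}

This leaves out the most elementary construction of skew fields. Let $K$ be a commutative field, $\s$ an endomorphism of $K$ and $\de$ a $\s$-derivation. The skew polynomial ring $K[t;\s,\de]$, in which $ta=\s(a)t+\de(a)$, has a skew field of left fractions $K(t;\s,\de)$. Theorem \ref{polycyclic} applies when $\de=0$ and $\s$ is a monomial automorphism of a rational function field. For general $K$ and $\s$ the problem seems to have been open. The closest results known to us are the following two.

\begin{theo}[Borisov, Sapir \cite{BS05,BS09}]\label{BS}
Let $\varphi$ be an injective endomorphism of a finitely generated linear group $H$, and let $G=\langle H,t\mid tht^{-1}=\varphi(h)\rangle$ be its mapping torus. Then $G$ is residually finite. If $H$ is free, then $G$ is virtually residually $p$ for all but finitely many primes $p$.
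\end{theo}

\begin{theo}[Bell, Gon\c{c}alves \cite{BG}]
If $\s$ is an automorphism and $K(t;\s,\de)$ is not commutative, then its multiplicative group contains a non-cyclic free subgroup.
\end{theo}

The groups of Theorem \ref{BS} need not be linear \cite{DS}, but we shall see that they have subgroups of finite index inside some $\Gl_n(K(t;\s))$. The proof of Theorem \ref{classical} rests on the fact that the matrix entries lie in a finitely generated commutative ring. A simple example shows what happens to this ring in the skew case.

\begin{ex}
Let $K=\Q(x)$ and $\s(x)=x+1$. The smallest subring of $K$ that contains $x^{\pm1}$ and is normalized by $t$ is $A=\Z[x,(x+j)^{-1}: j\in\Z]$. It is not finitely generated, and it has no homomorphism to any $\F_p$. However, sending $x$ to a root of $X^p-X-1$ gives a homomorphism $A\to\F_{p^p}$ under which $\s$ becomes the Frobenius. If instead the $\s^j(x)$ are algebraically independent, then the corresponding ring is not even noetherian, and Krull's intersection theorem is no longer available.
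\end{ex}

Our main result is that Theorem \ref{classical} nevertheless holds, with no restriction on $K$, $\s$ or $\de$.

\begin{theo}[Skew Mal'cev--Platonov theorem]\label{main}
Let $K$ be a commutative field, $D=K(t;\s,\de)$ and $G$ a finitely generated subgroup of $\Gl_n(D)$.
\begin{enumerate}
\item[(i)] Every finitely generated subring of $\Mat_n(D)$ is residually finite. In particular $G$ is residually finite.
\item[(ii)] If $K$ has characteristic zero, then $G$ is virtually residually $p$ for all but finitely many primes $p$. In particular $G$ is virtually torsion free.
\end{enumerate}
\end{theo}

A finitely generated linear group in characteristic $p$ is virtually residually $p$. Over $K(t;\s)$ this fails (Example \ref{charp}), so the hypothesis in (ii) is needed. Part (ii) extends the second statement of Theorem \ref{BS} from free groups to all linear groups of characteristic zero.

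\begin{cor}\label{tori}
The mapping torus of an injective endomorphism of a finitely generated linear group in characteristic zero is virtually residually $p$ for all but finitely many primes $p$.
\end{cor}

Our finite quotients come from Hrushovski's theorem on the Frobenius \cite{Hr}. It was used to find periodic points by Fakhruddin \cite{Fa} and Amerik \cite{Am}. Bell and Gon\c{c}alves use it to map skew power series to skew power series over a finite field, and when $K$ is finitely generated, $\s$ is bijective and $\de=0$, part (i) is a short step from their construction. The main content is part (ii). To reach almost every prime we replace $\s$ by a power and apply Wibmer's Chevalley theorem \cite{Wi}. We then lift periodic points $p$-adically, as is done for self-maps of varieties in \cite{BS09} and \cite{Am}. Here the lifting has to be carried out for difference varieties that may be infinite dimensional and need not come from a self-map.

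For several commuting automorphisms one needs common periodic points, which Hrushovski's theorem does not provide directly. The difficulty is that an entire orbit must avoid a given hypersurface. For monomial actions on tori, orbits of this kind are at the heart of Roseblade's work on polycyclic group rings \cite{Ro}. We prove a non-linear version in low dimension.

\begin{theo}\label{periodicintro}
Let $X$ be a variety of dimension at most three over a finite field, and let $\Gamma$ be a finitely generated nilpotent group of birational transformations of $X$. Then every dense open subset of $X$ contains a finite $\Gamma$-orbit of closed points at which all elements of $\Gamma$ are local isomorphisms.
\end{theo}

\begin{cor}\label{several}
Let $K$ be a finitely generated extension of a field $k$, and let $\Gamma=\Z^r$ act on $K$ by $k$-automorphisms. Assume that there is a chain $k=K_0\subset K_1\subset\cdots\subset K_e=K$ of $\Gamma$-stable fields with $\trdeg(K_i|K_{i-1})\leq3$ for all $i$. Then the conclusions of Theorem \ref{main} hold for the skew field of fractions $K(\Gamma)$ of the skew group ring $K[\Gamma]$.
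\end{cor}

These two results are partial: we do not know whether the bound three can be removed. Proposition \ref{converse} shows that removing it from Corollary \ref{several} would also remove it from Theorem \ref{periodicintro} for abelian groups.

\vspace{5mm}

The paper has two sections. The first is purely commutative. After fixing notation we construct the required finite quotients for one automorphism, then for one derivation, and finally for commuting automorphisms. The second section transfers them to matrix groups, discusses the hypotheses, and ends with mapping tori.

\section{Finite quotients of rings with operators}

\subsection{Notation and preliminaries}

In this section all rings are commutative. A \emph{$\s$-domain} is an integral domain with an injective endomorphism $\s$. It is \emph{finitely $\s$-generated} if it is generated as a ring by the elements $\s^j(a)$ with $j\geq0$ and $a$ in a finite set. A prime ideal $\q$ is \emph{$\s^l$-prime} if $\s^{-l}(\q)=\q$. If a group $\Gamma$ acts on a ring, we call the ring \emph{finitely $\Gamma$-generated} if it is generated by finitely many orbits. ``Almost all'' means all but finitely many.

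We use two results from difference algebra.

\begin{theo}[Wibmer \cite{Wi}]\label{wibmer}
Let $R\subset T$ be $\s$-domains with $T$ finitely $\s$-generated over $R$. There are an integer $l\geq1$ and a non-zero $u\in R$ such that every $\s$-prime ideal of $R$ not containing $u$ is the contraction of a $\s^l$-prime ideal of $T$.
\end{theo}

\begin{theo}[Hrushovski \cite{Hr}; see also \cite{SV} and {\cite[Section 3]{RK}}]\label{hrushovski}
A first-order sentence about difference fields holds in $(\overline{\F}_q,x\mapsto x^q)$ for all large prime powers $q$ if and only if it holds in all existentially closed difference fields.
\end{theo}

\begin{cor}\label{frobenius}
Let $T$ be a finitely $\s$-generated $\s$-domain.
\begin{enumerate}
\item[(i)] If $T$ has characteristic $p$, there are a homomorphism $\psi$ from $T$ onto a finite field and a power $q$ of $p$ with $\psi(\s(a))=\psi(a)^q$ for all $a\in T$.
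\item[(ii)] If $T$ has characteristic zero, then for almost all $p$ there are a homomorphism $\psi$ from $T$ onto a finite field of characteristic $p$ and an integer $m\geq1$ with $\psi\s^m=\psi$.
\end{enumerate}
In both cases $\psi$ extends, with the same property, to the inversive closure $\bigcup_j\s^{-j}(T)$.
\end{cor}
\noindent Proof: (i): Write $T=\F_p\{X\}/\p$, where $\F_p\{X\}$ is a difference polynomial ring in finitely many variables. By the basis theorem for perfect ideals \cite[Chapter 3]{Co}, there is a finite subset of $\p$ that has the same zeros as $\p$ in every difference field of characteristic $p$. Consider the sentence saying that $p=0$ and that this finite set has a zero. It holds in an existentially closed extension of the quotient field of $T$. By Theorem \ref{hrushovski}, applied to its negation, it holds in some $(\overline{\F}_q,x\mapsto x^q)$. This gives $\psi$. The image of $\psi$ is generated by finitely many elements of $\overline{\F}_q$, so it is a finite field.

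(ii): Apply Theorem \ref{wibmer} to $\Z\subset T$. For almost all $p$ we obtain a $\s^l$-prime ideal $\q$ containing $p$. Then $T/\q$ is a finitely $\s^l$-generated $\s^l$-domain, and (i) applies to it. Since the Frobenius of a finite field has finite order, $\psi\s^m=\psi$ for some multiple $m$ of $l$.

In both cases $\psi\s^m=\psi$ for some $m$, and we extend $\psi$ by $\psi(a)=\psi(\s^{mj}(a))$ for large $j$. \qed

\vspace{5mm}

By a \emph{ring with operators} we mean a ring equipped either with an action of $\Gamma=\Z^r$ by automorphisms or with a derivation $\de$. A subring or an ideal is \emph{stable} if the operators preserve it. The next definition replaces the powers of a maximal ideal in the proof of Theorem \ref{classical}.

\begin{defi}\label{psystem}
Let $A$ be a ring with operators and $p$ a prime. A \emph{$p$-system} on $A$ consists of a stable ideal $J_0\neq A$ of finite index containing $p$, and a family of stable ideals $J\subset J_0$ of finite index, subject to the following conditions.
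\begin{enumerate}
\item[(a)] Each $J_0/J$ is nilpotent, and the intersection of all the $J$ is zero.
\item[(b)] In the case of a group: some subgroup $\Gamma_0$ of finite index in $\Gamma$ acts trivially on $A/J_0$ and acts through a $p$-group on each $A/J$.

In the case of a derivation: there is a polynomial $f=X^{p^i}-X^{p^j}$ with $i>j\geq0$ such that $f(\de)$ is zero on $A/J_0$ and nilpotent on each $A/J$.
\end{enumerate}
\end{defi}

The point of (b) is that $\Gamma_0$ and $f$ do not depend on $J$.

We shall twice use the following remark. Let $P$ be a domain of characteristic zero and $P'\supset P$ a domain that is finitely generated and algebraic over $P$. Then $P'[1/h]$ is \'etale over $P$ for some non-zero $h\in P$. Indeed, by the primitive element theorem we can arrange that $P'[1/h]=P[1/h][X]/(g)$ with $g$ monic of invertible discriminant.

\subsection{One automorphism}

We first choose a convenient ring. It is usually not noetherian, but it has coordinates.

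\begin{lemma}\label{etale}
Let $K$ be a field of characteristic zero with an automorphism $\s$. Every finite subset of $K$ lies in a subring $A=\s(A)$ with the following properties.
\begin{enumerate}
\item[(i)] $A$ is the inversive closure of a finitely $\s$-generated $\s$-domain.
\item[(ii)] There are finite tuples $y$ and $x$ in $A$ such that the $\s^j(y_i)$, $j\in\Z$, together with the $x_i$, are algebraically independent over $\Q$, and $A$ is an increasing union of \'etale algebras over the polynomial ring $P=\Z[\s^j(y_i),x_i]$.
\end{enumerate}
\end{lemma}
\noindent Proof: Let $a$ be the given finite set. We may assume that $K$ is generated by the $\s^j(a)$, $j\in\Z$. Choose a maximal subset $y$ of $a$ whose transforms are algebraically independent, and let $L$ be the field they generate.

Let $z\in a\smallsetminus y$, and let $k$ be minimal such that $z,\ldots,\s^k(z)$ are algebraically dependent over $L$. By minimality each of $z$ and $\s^k(z)$ is algebraic over the field generated over $L$ by the other $k$ elements. Since $\s(L)=L$, all transforms of $z$ are algebraic over $L(z,\ldots,\s^{k-1}(z))$. Hence $K|L$ has a finite transcendence basis $x$. We add $x$ to $a$.

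Now $K$ is algebraic over $P$. Choose a non-zero $h\in P$ such that
\[P'=P[h^{-1},\s^{-1}(a),a,\s(a)]\]
is \'etale over $P$. Let $A_N$ be the ring generated by the $\s^j(P')$ with $|j|\leq N$, and put $A=\bigcup_N A_N$. Then $A$ is generated by the transforms of $a$ and $h^{-1}$, which gives (i).

We show by induction that $A_N$ is \'etale over $P$. This is clear for $A_0=P'$. If it holds for $A_N$, then $A_N$ is a normal domain. It contains $\s^{N+1}(a)$, and therefore $\s^{N+1}(P)$. So $A_N[\s^{N+1}(P')]$ is a quotient of the \'etale $A_N$-algebra
\[A_N\otimes_{\s^{N+1}(P)}\s^{N+1}(P').\]
The kernel is a prime ideal over the zero ideal of $A_N$, hence a minimal prime. An \'etale algebra over a normal domain is a finite product of normal domains. Thus $A_N[\s^{N+1}(P')]$ is one of the factors, and it is \'etale over $A_N$. The same argument applies when we adjoin $\s^{-N-1}(P')$ to this ring. \qed

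\begin{prop}\label{onesigma}
Let $K$ be a field with an action of $\Gamma=\Z$. Every finite subset of $K$ lies in a stable subring $A$ that has a stable ideal $J_0\neq A$ of finite index. In characteristic zero $A$ can be chosen to have a $p$-system for almost all $p$.
\end{prop}
\noindent Proof: Let $\s$ be the generator. In positive characteristic let $A$ be the stable ring generated by the given set, and let $J_0$ be the kernel of the homomorphism in Corollary \ref{frobenius} (i).

In characteristic zero take $A$ and $P$ as in Lemma \ref{etale}, and put $P_0=\Z[\s^j(y_i):j\in\Z]$. For almost all $p$, Corollary \ref{frobenius} (ii) gives a homomorphism $\psi$ from $A$ onto a finite field $F$ of characteristic $p$ and a power $\tau=\s^m$ with $\psi\tau=\psi$. Regard $F$ as an $A$-module through $\psi$, and let $\Theta$ be the group of derivations $A\to F$ that vanish on $P_0$. By Lemma \ref{etale} (ii) such a derivation is determined by its values on $x$, so $\Theta$ is finite. The map $\partial\mapsto\partial\tau$ permutes $\Theta$. After replacing $m$ by a multiple we may assume that
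\begin{equation}\label{tangent}
\partial\tau=\partial\quad\text{for all }\partial\in\Theta.
\end{equation}

Let $W$ be the ring of Witt vectors of $F$. Call a homomorphism $\omega:A\to W$ \emph{admissible} if it lifts $\psi$ and if $\omega\tau^{p^k}$ agrees with $\omega$ on $P_0$ for some $k\geq0$.

We first show that every non-zero $a\in A$ has non-zero image under some admissible $\omega$. As $a$ is algebraic over $P$, the ideal $aA$ contains a non-zero polynomial $g\in P$. Choose $N$ such that $g$ involves only $x$ and the $\s^j(y_i)$ with $|j|\leq N$, and choose $k$ with $mp^k>2N$. Each residue class in $W$ is infinite. So we can give these finitely many variables values in $W$ that lift their $\psi$-values and at which $g$ does not vanish. Since $\psi(\s^j(y_i))$ depends only on $j$ modulo $m$, this assignment extends to a lift $P\to W$ of $\psi|_P$ under which the value of $\s^j(y_i)$ depends only on $j$ modulo $mp^k$. By Lemma \ref{etale} (ii) and Hensel's lemma, this lift extends uniquely to a lift $\omega:A\to W$ of $\psi$. Then $\omega$ is admissible, and $\omega(a)\neq0$ because $\omega(g)\neq0$.

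Next we show that an admissible $\omega$ satisfies
\begin{equation}\label{period}
\omega\tau^{p^{k+\nu-1}}\equiv\omega\pmod{p^{\nu}}\quad\text{for all }\nu\geq1.
\end{equation}
For $\nu=1$ this follows from $\psi\tau=\psi$. Suppose it holds for $\nu$ and put $\theta=\tau^{p^{k+\nu-1}}$. The ring homomorphisms $\omega\theta$ and $\omega$ agree on $P_0$ and are congruent modulo $p^\nu$. Therefore $\omega\theta\equiv\omega+p^\nu\partial$ modulo $p^{\nu+1}$ for some $\partial\in\Theta$. By (\ref{tangent}) we get $\omega\theta^j\equiv\omega+jp^\nu\partial$ for all $j\geq1$. Taking $j=p$ completes the induction.

Now put
\[J_0=\bigcap_{j\in\Z}\ker(\psi\s^j),\qquad J_{\omega,\nu}=\bigcap_{j\in\Z}(\omega\s^j)^{-1}(p^\nu W),\]
for admissible $\omega$ and $\nu\geq1$. By (\ref{period}) these are finite intersections, so they are stable ideals of finite index. We have $J_0^\nu\subset J_{\omega,\nu}\subset J_0$, and the $J_{\omega,\nu}$ intersect in zero by the first step. Finally $\tau$ acts trivially on $A/J_0$, and by (\ref{period}) its order on $A/J_{\omega,\nu}$ is a power of $p$. So we have a $p$-system with $\Gamma_0=m\Z$. \qed

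\subsection{One derivation}

The next lemma belongs to the structure theory of differential algebras developed in \cite{Ko}. We include a proof that works in every characteristic.

\begin{lemma}\label{diffstructure}
Let $K$ be a field with a derivation $\de$, and let $Z$ be the image of $\Z$ in $K$. Every finite subset of $K$ lies in a stable subring $A$ that is finitely generated as an algebra over $P_0=Z[\de^j(y_i):j\geq0]$, where $y$ is a finite tuple in $A$ whose derivatives are algebraically independent over $Z$.
\end{lemma}
\noindent Proof: Let $a=(a_1,\ldots,a_n)$ be the given elements and $\p\subset Z\{Y_1,\ldots,Y_n\}$ the ideal of differential polynomials vanishing at $a$. Consider the $K$-vector space with basis $e_{ij}$, where $1\leq i\leq n$ and $j\geq0$. Order this basis first by $j$ and then by $i$. Put
\[dg=\sum_{i,j}\frac{\partial g}{\partial Y_i^{(j)}}(a)\,e_{ij},\qquad \de(ce_{ij})=\de(c)e_{ij}+ce_{i,j+1}.\]
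Then $d(\de g)=\de(dg)$. Let $\p_N$ be the set of elements of $\p$ of order at most $N$, and let $V_N$ be the span of $d\p_N$. This space is defined over the field generated by $a,\ldots,\de^N(a)$. Moreover $d(g_1g)=g_1(a)\,dg$ for $g\in\p$. After clearing denominators we see that $V_N$ has a basis consisting of vectors in $d\p_N$ with pairwise distinct highest terms.

We claim that if $w\in V_N$ involves none of the $e_{iN}$, then $\de(w)\in V_N$. By the last remark we may assume that $w=dg$ with $g\in\p_N$. Then the polynomials $g_i=\partial g/\partial Y_i^{(N)}$ lie in $\p_N$, and so does $g'=\de g-\sum_ig_iY_i^{(N+1)}$. Hence
\[\de(w)=dg'+\sum_i\de^{N+1}(a_i)\,dg_i\in V_N.\]

Call an index $i$ \emph{bound} if some $e_{ij}$ is the highest term of a vector in some $V_N$. Let $y$ consist of the $a_i$ whose index is not bound. The derivatives of $y$ are algebraically independent. Otherwise, since the prime field is perfect, a relation $g$ of least degree among them would have $dg\neq0$.

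Let $i$ be bound. Applying the claim $N-j$ times, we find a vector of $V_N$ with highest term $e_{iN}$. Thus there is $g\in\p_N$ such that $dg$ has highest term $h_ie_{iN}$ with $h_i\neq0$. For $k\geq1$ the equation $(\de^kg)(a)=0$ expresses $h_i\de^{N+k}(a_i)$ as a polynomial over $Z$ in derivatives of lower rank. Let $A$ be generated by all derivatives of $a$ and the inverses of the $h_i$. Then $A$ is stable, and by induction on the rank it is finitely generated over $P_0$. \qed

\begin{prop}\label{onedelta}
Proposition \ref{onesigma} also holds for a field with a derivation.
\end{prop}
\noindent Proof: Take $A$ as in Lemma \ref{diffstructure}. In characteristic zero, choose a transcendence basis $x\subset A$ over $P_0$. Inverting one more element, which keeps $A$ stable, we may assume that $A$ is \'etale over $P=P_0[x]$. Let $Y_N\subset A$ be the stable ideal generated by the $\de^j(y_i)$ with $j\geq N$. Then $A/Y_N$ is a finitely generated ring.

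There is a non-zero $u\in P_0$ such that every homomorphism from $P_0$ to an algebraically closed field that does not kill $u$ extends to $A$ \cite[Proposition 5.23]{AM}. Let $p$ be the characteristic of $K$ if this is positive, and otherwise any prime with $u\notin pP_0$. For $N_0$ larger than the order of $u$ we obtain a homomorphism $A/Y_{N_0}\to\overline{\F}_p$. Its kernel in $A$ is a maximal ideal $\m$ of finite index. Let $J_0\subset\m$ be generated by $p$, by $Y_{N_0}$, and by the $p$-th powers of the elements of $\m$. This ideal is stable and of finite index, which proves the first assertion.

Now let $K$ have characteristic zero. Consider the stable ideals of finite index
\[J=J_0^\nu+Y_N,\qquad \nu\geq1,\ N\geq N_0.\]
A non-zero $a\in A$ divides a non-zero $g\in P$. For large $N$ the image of $g$ in the polynomial ring $P_N=P/(\de^j(y_i):j\geq N)$ is non-zero. The noetherian local ring $(A/Y_N)_\m$ is flat over the domain $P_N$, so $g$ is non-zero in it. By Krull's theorem $a\notin\m^\nu+Y_N$ for some $\nu$. This proves condition (a) of Definition \ref{psystem}.

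Choose $f=X^{p^i}-X^{p^j}$ such that $f(\de)$ vanishes on the finite ring $A/(J_0^2+Y_{N_0}+pA)$. Fix $N$ and work modulo $pA+Y_N$. There $\partial=f(\de)$ is a derivation with
\[\partial(A)\subset J_0^2+Y_{N_0}\subset J_0.\]
On $Y_{N_0}/J_0Y_{N_0}$ it is $A$-linear, and it sends each generator $\de^k(y_l)$ to a combination of generators of higher order. So it is nilpotent on this module. It follows that $\partial$ is nilpotent on $A/J_0^2$ and then, by the Leibniz rule, on each $A/J_0^\nu$. Thus $f(\de)$ is nilpotent on $A/(J+pA)$. Since $p$ is nilpotent in $A/J$, it is nilpotent on $A/J$. This is condition (b). \qed

\subsection{Commuting automorphisms}

In this subsection $K$ is a finitely generated field and $\Gamma$ is a finitely generated nilpotent group acting on $K$. We fix a finite symmetric generating set $\Sigma$ of $\Gamma$.

A \emph{model} of $K$ is a scheme $U=\spec(B)$, where $B\subset K$ is a finitely generated ring with quotient field $K$. We identify a point $x\in U$ with its local ring $\Oo_x\subset K$ and write $k(x)$ for its residue field. For $\gamma\in\Gamma$ we let $\gamma x$ denote the local ring $\gamma(\Oo_x)$, which may or may not be a point of $U$. Since the elements of $\Sigma$ are birational, there is a closed subset $Z\neq U$ such that
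\begin{equation}\label{exit}
\gamma x\in U\quad\text{for all }x\in U\smallsetminus Z\text{ and all }\gamma\in\Sigma.
\end{equation}

\begin{defi}
A point $x\in U$ is \emph{good} if $\gamma x\in U$ for all $\gamma\in\Gamma$.
\end{defi}

If $x$ is good, then $\Oo_x$ contains all the rings $\gamma(B)$. A point of $U$ is closed if and only if its residue field is finite, and only finitely many points have a residue field of given finite size. So a good closed point has a finite orbit.

\begin{lemma}\label{localization}
Let $U=\spec(B)$ be a model. There is a non-zero $h\in B$ such that the ring $A$ generated by all $\gamma(B[1/h])$ is a localization of $B$. For every maximal ideal $\m$ of finite index in $A$, the ring $A_\m$ is a good closed point of $U$.
\end{lemma}
\noindent Proof: Choose $h$ with $\gamma(B)\subset B[1/h]$ for $\gamma\in\Sigma$. Let $A_N$ be generated by the $\gamma(B[1/h])$ with $\gamma$ of word length at most $N$. If $\gamma$ has length $N+1$, then $\gamma(B)\subset A_N$. So $A_{N+1}$ is a localization of $A_N$, and $A$ is a localization of $B$. Hence all the rings $\gamma(A_\m)=A_{\gamma(\m)}$ are points of $U$, and their residue fields are finite. \qed

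\vspace{5mm}

Let $\mathrm{H}(d)$ be the following statement: for every finitely generated nilpotent group acting on a finitely generated field of positive characteristic and transcendence degree $d$, every model has a good closed point.

\begin{lemma}\label{fibration}
Let $K_1\subset K$ be a $\Gamma$-stable subfield with $\trdeg(K|K_1)=d$, and assume $\mathrm{H}(d)$. For every model $U$ of $K$ there is a model $V$ of $K_1$ with the following property: if $V$ has a good closed point of residue characteristic $p$, then so does $U$.
\end{lemma}
\noindent Proof: After shrinking $U=\spec(B)$ we may assume that it maps to a model $V_0$ of $K_1$. Take $h$ and $A$ as in Lemma \ref{localization}. Put $U'=\spec(B[1/h])$, and choose $Z\subset U'$ satisfying (\ref{exit}) for $U'$. Fibre dimension is a constructible function \cite[\S 9.2]{EGA}. So there is a dense affine open $V\subset V_0$ over which the fibres of $U'$ have dimension $d$ and those of $Z$ have smaller dimension.

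Let $b$ be a good closed point of $V$. Let $\Xi$ be the set of points of $U'$ that lie over the orbit of $b$ and whose residue field has transcendence degree $d$. This set is finite, non-empty and disjoint from $Z$. If $\xi\in\Xi$ lies over $b'$ and $\gamma\in\Sigma$, then $\gamma\xi\in U'$, and its local ring dominates that of $\gamma b'$. Thus $\Gamma$ permutes $\Xi$.

Fix $\xi\in\Xi$, and let $\Gamma'$ be its stabilizer. As $\xi$ is a good point of $U'$, we have $A\subset\Oo_\xi$. Since $\Gamma'$ has finite index, the image $\overline{A}$ of $A$ in $k(\xi)$ is finitely $\Gamma'$-generated. Choose a model of $k(\xi)$ whose ring contains a finite set of such generators. By $\mathrm{H}(d)$ it has a closed point $x'$ that is good for $\Gamma'$, and then $\overline{A}\subset\Oo_{x'}$. This gives a homomorphism from $A$ to the finite field $k(x')$. Now apply Lemma \ref{localization}. \qed

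\vspace{5mm}

The next lemma is a version over finite fields of the theorem on invariant hypersurfaces of Cantat \cite{Ca} and of Bell, Rogalski and Sierra \cite{BRS}.

\begin{lemma}\label{divisors}
Let $K$ have positive characteristic. If an automorphism $v$ of $K$ fixes infinitely many points of codimension one in some model, then the fixed field of $v$ is infinite.
\end{lemma}
\noindent Proof: The unit group and the divisor class group of a finitely generated normal domain are finitely generated \cite[Chapter 2, \S 7]{La}. So after shrinking the model $\spec(B)$ we may assume that $B$ is factorial. Choose $h\neq0$ in $B$ such that $v^{-1}\eta\in\spec(B)$ for all $\eta\in\spec(B[1/h])$. Let $\pi_1,\pi_2,\ldots$ be prime elements of $B$ that define distinct points fixed by $v$.

For a point $\eta$ of codimension one in $\spec(B[1/h])$ we have
\[\operatorname{ord}_\eta(v(\pi_i))=\operatorname{ord}_{v^{-1}\eta}(\pi_i)=\operatorname{ord}_\eta(\pi_i).\]
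So each $v(\pi_i)/\pi_i$ is a unit of $B[1/h]$. These units satisfy a non-trivial multiplicative relation. The corresponding product of powers of the $\pi_i$ is fixed by $v$ and is not a root of unity. \qed

\vspace{5mm}

The following theorem contains Theorem \ref{periodicintro}. As in Roseblade's treatment of tori \cite{Ro}, we consider the closed points fixed by a single element of the group.

\begin{theo}\label{periodic}
The statement $\mathrm{H}(d)$ holds for $d\leq3$.
\end{theo}
\noindent Proof: We use induction on $d$, and we may assume that the action is faithful. Let $U=\spec(B)$ be a model. If $\Gamma$ is finite, which includes the case $d=0$, then the ring $A$ of Lemma \ref{localization} is finitely generated and has a maximal ideal of finite index. So assume that $\Gamma$ is infinite. Being finitely generated and nilpotent, it has a central element $v$ of infinite order.

The fixed field $K_1$ of $v$ is $\Gamma$-stable, and $K$ is not algebraic over it. If $K_1$ is infinite, then both $\trdeg(K_1)$ and $\trdeg(K|K_1)$ are less than $d$, and we conclude by Lemma \ref{fibration}. From now on we assume that $K_1$ is finite.

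Let $\Phi$ be the set of closed points $x\in U$ with $vx=x$. This set is dense. To see this, apply Lemma \ref{localization} to the group $\langle v\rangle$ and to any dense affine open subset of $U$. The resulting ring is the inversive closure of a finitely $v$-generated domain. By Corollary \ref{frobenius} (i) it has a maximal ideal of finite index that is stable under $v$.

Choose $Z$ as in (\ref{exit}), and let $\xi_1,\ldots,\xi_k$ be the generic points of the irreducible components of the closure of $\Phi\cap Z$. Let $\xi$ be one of them. The points $x\in\Phi$ in the closure of $\xi$ are dense in that closure. For each such $x$, the ring $v(\Oo_\xi)$ is a localization of $v(\Oo_x)=\Oo_x$ at a prime ideal. So $v\xi$ is a point of $U$ whose closure contains all these $x$, and therefore contains $\xi$. The local rings of $\xi$ and $v\xi$ have the same dimension, so $v\xi=\xi$.

We claim that the set $\Gamma\xi\cap U$ is not dense in $U$. All its points are fixed by $v$, because $v$ is central. Since $\xi\in Z$ and $d\leq3$, at least one of the following two cases occurs.
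\begin{itemize}
\item The point $\xi$ has codimension one. Then $\Gamma\xi\cap U$ is finite by Lemma \ref{divisors}.
\item The field $k(\xi)$ is finite, or is the function field of a curve over a finite field. Then it has only finitely many automorphisms, so some power $v^m$ with $m\geq1$ acts trivially on it. Since $v$ is central, $v^m$ acts trivially on every $k(\gamma\xi)$. Choose $b\in B$ with $v^m(b)\neq b$. The non-zero rational function $v^m(b)-b$ vanishes at all points of $\Gamma\xi\cap U$.
\end{itemize}
This proves the claim. Hence there is a point $x\in\Phi$ outside the closure of $\bigcup_i(\Gamma\xi_i\cap U)$.

We show that $x$ is good. By (\ref{exit}) and induction on word length, it suffices to show that $\gamma x\in U$ implies $\gamma x\notin Z$. Suppose that $\gamma x\in Z$. Then $\gamma x\in\Phi\cap Z$, so some $\Oo_{\xi_i}$ is a localization of $\gamma(\Oo_x)$ at a prime ideal. It follows that $\gamma^{-1}\xi_i$ is a point of $U$ with $x$ in its closure. This contradicts the choice of $x$. \qed

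\vspace{5mm}

The bound on $d$ enters only through the list of two cases. In dimension four $\xi$ could be the generic point of a surface, and we cannot handle this case.

\begin{prop}\label{manysigma}
Proposition \ref{onesigma} also holds for a field $K$ with an action of $\Gamma=\Z^r$ as in Corollary \ref{several}.
\end{prop}
\noindent Proof: Choose increasing finite generating sets of the $K_i$ over $k$, the last of which contains the given finite set. Over a sufficiently large finitely generated subfield of $k$ they generate $\Gamma$-stable fields of the same transcendence degrees. So we may assume that $k$ is finitely generated.

Let $U=\spec(B)$ be a model of $K$ such that $B$ contains the given set, and let $A$ be generated by the $\gamma(B)$. Every closed point of a model of $k$ is good, and in characteristic zero such points exist in almost all residue characteristics. By Theorem \ref{periodic} and Lemma \ref{fibration}, applied along the chain, $U$ has a good closed point $x$. In characteristic zero its residue characteristic $p$ can be almost any prime.

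The ring $A$ lies in each of the finitely many rings $\Oo_{\gamma x}$. Put
\[J_\nu=\bigcap_{\gamma}\big(A\cap\m_{\gamma x}^{\nu+1}\big),\qquad\nu\geq0.\]
These are stable ideals of finite index, and they satisfy condition (a) of Definition \ref{psystem} by Krull's theorem. For (b) we argue as in \cite{BL}. Let $\Gamma_0$ consist of the elements that fix $x$ and act trivially on $\Oo_x/\m_x^2$. They act trivially on every $\m_x^i/\m_x^{i+1}$, so $\Gamma_0$ acts on $\Oo_x/\m_x^{\nu+1}$ through a $p$-group. As $\Gamma$ is abelian, the same holds at each $\gamma x$. \qed

\section{Applications}

\subsection{Matrix groups over skew fields}

Let $A$ be a commutative ring with operators. In the case of a group we write $S(A)=A[\Gamma]$ for the skew group ring. We order $\Gamma=\Z^r$ lexicographically and write $\widehat{S}(A)$ for the Mal'cev--Neumann ring of series $\sum a_\gamma t^\gamma$ with well-ordered support (see \cite[\S 14]{Lam}). In the case of a derivation we write $S(A)=A[t;\de]$, and we let $\widehat{S}(A)=A((t^{-1};\de))$ be the ring of formal pseudo-differential operators.

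Both constructions are functorial in $A$. A series is invertible if its first non-zero coefficient is a unit of $A$. In particular, if $K$ is a field with operators, then $\widehat{S}(K)$ is a skew field. It contains the skew field of fractions $D$ of the Ore domain $S(K)$.

\begin{prop}\label{transfer}
Let $K$ be a field with operators that satisfies the conclusion of Proposition \ref{onesigma}. Then the conclusions of Theorem \ref{main} hold for $D$.
\end{prop}
\noindent Proof: Finitely many matrices over $D$ can be written as $Q_1s^{-1},\ldots,Q_ls^{-1}$ with $Q_i\in\Mat_n(S(K))$ and a common denominator $s\in S(K)$. Let $A$ be a stable subring of $K$ that contains the coefficients of $s$ and of the $Q_i$, and the inverse of the first non-zero coefficient of $s$. Then $s$ is a unit of $\widehat{S}(A)$, and our matrices lie in $\Mat_n(\widehat{S}(A))$.

Let $J_0\neq A$ be a stable ideal of finite index. After enlarging it we may assume that it contains a prime $p$. Put $S_0=S(A/J_0)$. In the case of a group, let $\Gamma_0$ be a subgroup of finite index that acts trivially on $A/J_0$, and put $C=\Z[\Gamma_0]$. In the case of a derivation, let $f=X^{p^i}-X^{p^j}$ be such that $f(\de)=0$ on $A/J_0$, and put $C=\Z[f(t)]$. In both cases $\overline{C}=C/pC$ is a central subring of $S_0$, and $S_0$ is a free $\overline{C}$-module of finite rank. The non-zero elements of the domain $\overline{C}$ are units of $\widehat{S}(A/J_0)$. The image of $s$ is also a unit of that ring. So left multiplication by $s$ on $S_0$ has a non-zero determinant $c\in\overline{C}$, and $s$ is a unit of $S_0[1/c]$.

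\vspace{3mm}

(i): Let $R$ be the ring generated by the $Q_is^{-1}$, and let $u\in R$ be non-zero. We may choose $A$ so that, in addition, one coefficient of one entry of $u$ is a unit of $A$. Then reduction modulo $J_0$ does not kill $u$. It maps $R$ into $\Mat_n(S_0[1/c])$, which is a free module of finite rank over the finitely generated domain $\overline{C}[1/c]$. Hence $u$ survives modulo some maximal ideal of that domain, and the quotient is a finite ring.

\vspace{3mm}

(ii): Let the $Q_is^{-1}$ form a symmetric generating set of $G$. Choose $A$ so that it has a $p$-system for almost all $p$. Fix such a prime, and take $J_0$ and $\Gamma_0$ or $f$ from its $p$-system. Choose a maximal ideal $\n$ of $\overline{C}$ with $c\notin\n$. Then $\overline{E}=S_0/\n S_0$ is a finite quotient of $S_0[1/c]$. Let $G_0$ be the kernel of the resulting homomorphism $G\to\Gl_n(\overline{E})$. It has finite index in $G$, and we shall show that it is residually $p$.

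Let $J$ be an ideal of the $p$-system, and put $S_J=S(A/J)$. For $k\geq0$ let $C_k\subset C$ be $\Z[p^k\Gamma_0]$ or $\Z[f(t)^{p^k}]$, respectively. For large $k$ the image of $C_k$ is central in $S_J$. In the case of a group this is immediate from Definition \ref{psystem} (b).

In the case of a derivation, let $\rho$ denote right multiplication by $t$ on $S_J$, and let $\de$ act on $S_J$ coefficientwise. These two operators commute, and left multiplication by $f(t)$ is $f(\rho+\de)$. The difference $f(\rho+\de)-f(\rho)$ is congruent to $f(\de)$ modulo $p$, so it is nilpotent. As $p$ is nilpotent too, $f(\rho+\de)^{p^k}=f(\rho)^{p^k}$ for large $k$. This means that $f(t)^{p^k}$ is central.

Fix such a $k$. Let $\n_k$ be the preimage of $\n$ in $C_k$, and let $E$ be the localization of $S_J$ at $\n_k$. It is a finite algebra over the noetherian local ring $(C_k)_{\n_k}$. The kernel of $\widehat{S}(A/J)\to\widehat{S}(A/J_0)$ is nilpotent, so the elements of $C_k\smallsetminus\n_k$ are units of $\widehat{S}(A/J)$. Thus $E$ is a subring of $\widehat{S}(A/J)$.

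Let $I$ be the kernel of the natural surjection $E\to\overline{E}$. The ideal $J_0E$ is nilpotent. Modulo $J_0E$, the ideal $I$ is generated by finitely many central elements of $\n$, whose $p^k$-th powers lie in the image of $\n_k$. So some power of $I$ lies in $\n_kE$. It follows that $I$ lies in the Jacobson radical of $E$, that $\bigcap_\nu I^\nu=0$ by Krull's theorem, and that each $E/I^\nu$ is finite of $p$-power order.

Since $s$ is a unit modulo $I$, it is a unit of $E$. Therefore reduction modulo $J$ maps $G$ into $\Gl_n(E)$. The composite $G\to\Gl_n(E)\to\Gl_n(\overline{E})$ is the homomorphism that defines $G_0$, because the two agree on the generators. So the image of $G_0$ in $\Gl_n(E/I^\nu)$ lies in the finite $p$-group $1+\Mat_n(I/I^\nu)$.

Now let $g\in G_0$ with $g\neq1$. The ideals $J$ intersect in zero, so $g$ has non-trivial image in $\Gl_n(E)$ for some $J$, and then in $\Gl_n(E/I^\nu)$ for some $\nu$. Hence $G_0$ is residually $p$. The intersection of two such subgroups, for different primes, is torsion free and of finite index. \qed

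\vspace{5mm}

\noindent Proof of Theorem \ref{main}: If $\s$ is the identity, combine Propositions \ref{onedelta} and \ref{transfer}. Otherwise choose $b$ with $\s(b)\neq b$. From $\de(ab)=\de(ba)$ we get $\de(a)=\lambda(\s(a)-a)$ with $\lambda=\de(b)/(\s(b)-b)$. Replacing $t$ by $t+\lambda$, we may assume that $\de=0$. Replacing $K$ by its inversive closure only enlarges $D$, so we may also assume that $\s$ is an automorphism. Now combine Propositions \ref{onesigma} and \ref{transfer}. \qed

\vspace{5mm}

\noindent Proof of Corollary \ref{several}: Combine Propositions \ref{manysigma} and \ref{transfer}. \qed

\vspace{5mm}

We turn to the hypotheses. The following example shows that Theorem \ref{main} (ii) has no counterpart in positive characteristic.

\begin{ex}\label{charp}
Let $K=\F_p(x)$ with $\s(x)=x^p$. Let $G\subset\Gl_2(K(t;\s))$ be generated by
\[a=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&1\\0&1\end{pmatrix}\]
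and the scalar matrix $t$. Let $G_0$ be a subgroup of finite index. The conjugates $a^jba^{-j}$ generate an infinite group of exponent $p$. So $G_0$ has an element of order $p$, and it is not residually $\ell$ for any prime $\ell\neq p$. For some $m\geq1$ it also contains $a^m$ and $t^m$, and $t^ma^mt^{-m}=(a^m)^{p^m}$. Hence $a^m$ dies in every finite $p$-quotient of $G_0$. Thus $G$ is not virtually residually $\ell$ for any prime $\ell$.
\end{ex}

For several variables, common periodic points are necessary as well as sufficient.

\begin{prop}\label{converse}
Let $\Gamma=\Z^r$ act on a finitely generated field $K$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $n$, every finitely generated subgroup of $\Gl_n(K(\Gamma))$ is residually finite.
\item[(ii)] Every model of $K$ has a good closed point.
\end{enumerate}
\end{prop}
\noindent Proof: A good closed point yields the ideal $J_0$ in the proof of Proposition \ref{manysigma}, and part (i) of the proof of Proposition \ref{transfer} uses nothing more. So (ii) implies (i).

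Assume (i). Given a model, take $A$ as in Lemma \ref{localization}. The ring $A[\Gamma]$ is finitely generated. So the elementary $3\times3$ matrices $e_{ij}(u)$ over it generate a finitely generated group. This group has a normal subgroup $N$ of finite index with $e_{12}(1)\notin N$. The relations $[e_{ij}(u),e_{jk}(w)]=e_{ik}(uw)$ show that $\{u:e_{12}(u)\in N\}$ is a two-sided ideal of $A[\Gamma]$. It has finite index and does not contain $1$. Hence $A$ has a maximal ideal of finite index, and Lemma \ref{localization} gives a good closed point. \qed

\subsection{Mapping tori}

Let $H$ be a finitely generated group with a faithful representation $\rho:H\to\Gl_n(L)$ over a commutative field $L$. Let $\varphi$ be an injective endomorphism of $H$, with mapping torus $G$. As in \cite{BS05}, we let $\varphi$ act on the variety of representations.

\begin{lemma}\label{embedding}
Some subgroup of finite index in $G$ embeds in $\Gl_n(K(t;\s))$, for a field $K$ of the same characteristic as $L$ and an endomorphism $\s$ of $K$.
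\end{lemma}
\noindent Proof: Let $X=\operatorname{Hom}(H,\Gl_n)$, an affine scheme of finite type over the prime field. Composition with $\varphi$ defines a morphism $\varphi^*:X\to X$. Let $x_j\in X$ be the point underlying the faithful representation $\rho\varphi^j$. The closures of the sets $\{x_i:i\geq j\}$ decrease with $j$, so they stabilize at a closed set $X_\infty$. The image $\varphi^*(X_\infty)$ is dense in $X_\infty$. Therefore $\varphi^*$ permutes the generic points of $X_\infty$.

Let $\eta$ be one of these points, let $l$ be its period, and put $K=k(\eta)$. Then $(\varphi^*)^l$ induces an endomorphism $\s$ of $K$. The tautological representation $\rho_\eta:H\to\Gl_n(K)$ satisfies $\s\rho_\eta=\rho_\eta\varphi^l$. It is faithful, because $\eta$ specializes to some $x_j$.

The mapping torus $G_l$ of $\varphi^l$ is a subgroup of index $l$ in $G$. We extend $\rho_\eta$ to $G_l$ by sending its stable letter $t_l$ to the scalar matrix $t$. Every element of $G_l$ has the form $t_l^{-i}ht_l^{j}$ with $h\in H$ and $i,j\geq0$. If its image is trivial, then $\rho_\eta(h)=t^{i-j}$. This forces $i=j$ and $h=1$. \qed

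\vspace{5mm}

\noindent Proof of Corollary \ref{tori}: The subgroup in Lemma \ref{embedding} is finitely generated, so Theorem \ref{main} (ii) applies to it. \qed

\end{document}
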